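\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\newcommand{\s}{\sigma}
\newcommand{\ox}{\otimes}
\newcommand{\x}{\times}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Snc}{\Sigma_{\mathrm{nc}}}
\newcommand{\Tnc}{T_{\mathrm{nc}}}
\newcommand{\ovl}{\overline}
\newcommand{\qf}[1]{\langle #1\rangle}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\lt}{lt}
\DeclareMathOperator{\trdeg}{trdeg}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

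\begin{document}

\title{Noncommutative sums of squares, Euclidean closures, and the Savchuk--Schm\"udgen form of a question of Procesi and Schacher}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The noncommutative sums of squares of Savchuk and Schm\"udgen are built from hermitian squares by sums, congruences and products of commuting elements. We determine them in every central simple algebra with involution: they are the elements that become sums of hermitian squares over each Euclidean closure of the base field. We deduce that every totally positive element is a noncommutative sum of squares if the index is a power of~$2$, in particular for all involutions of the first kind, and that this statement fails for every other index.
\end{abstract}

\section{Introduction}

We classify the noncommutative preorderings of a central simple algebra with involution, that is, the quadratic modules that are closed under products of commuting elements. Each of them turns out to be generated by its central elements, and the orderings of the base field that occur are those at which the involution stays formally real over a Euclidean closure (Theorem~\ref{thm:class}). For the smallest noncommutative preordering this yields an analogue of Artin's theorem on sums of squares, with Euclidean closures in the place of real closures (Theorem~\ref{thm:artin}).

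Procesi and Schacher \cite{PS} proved that a totally positive element of such an algebra is a sum of hermitian squares weighted by products of traces $\Trd(x^*x)$, and asked whether the weights are necessary. They are, by Klep and Unger \cite{KU}, and even for generic $3\x3$ matrices with transposition, by Klep, \v{S}penko and Vol\v{c}i\v{c} \cite{KSV}. Astier and Unger \cite{AU18} recovered the weighted theorem from signatures of hermitian forms and settled a variant of the question in which more orderings are tested.

Savchuk and Schm\"udgen \cite{SS} changed the other side of the statement. Commuting positive matrices have a positive product, so they allowed such products in certificates of positivity and called the resulting elements \emph{noncommutative sums of squares}. For a class of cyclic algebras with involution they showed that all totally positive elements arise in this way \cite[\S9]{SS}. This leaves the question of whether the same is true for arbitrary central simple algebras with involution, which to our knowledge has remained open. We answer it in Section~\ref{sec:question}. The answer is yes if the index is a power of $2$, hence for all orthogonal and symplectic involutions (Theorem~\ref{thm:two}). It is no for every other index: for generic hermitian $n\x n$ matrices, $\tr(X^2)$ is a noncommutative sum of squares if and only if $n$ is a power of $2$ (Theorem~\ref{thm:generic}).

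The proof is an induction on the transcendence degree of the base field and on the degree of the algebra. It uses semiorderings and henselizations, as does the Br\"ocker--Prestel principle (see \cite{Pre}, and \cite{AU08} for a hermitian version). The main point is that closure under commuting products survives the passage to a henselization of rank one. Conditional expectations, a tool taken from \cite{SS}, lower the degree, and Pfister's local-global principle converts information on signatures into representations, as in \cite[\S3]{AU18}.

\section{Algebras with involution, cones and signatures}

General references are \cite{KMRT} and \cite{Knus} for involutions and hermitian forms, \cite{Lam05}, \cite{Lam83} and \cite{Pre} for real fields, and \cite{EP} and \cite{TW} for valuations. All fields have characteristic $0$.

\subsection{Cones and noncommutative preorderings}

An \emph{$F$-algebra with involution} is a central simple algebra $A$ over a field $K$, together with an involution $\s\colon x\mapsto x^*$ whose fixed field in $K$ is $F$. Thus $[K:F]\leq2$. We write $\Sym(A)$ for the set of symmetric elements, $X_F$ for the space of orderings of $F$, and $X_T$ for the set of orderings containing a subset $T$ of $F$. Preorderings of fields are assumed not to contain $-1$.

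A \emph{cone} is a nonempty set $M\subseteq\Sym(A)$ with $M+M\subseteq M$ and $x^*Mx\subseteq M$ for all $x\in A$. It is \emph{proper} if $M\cap-M=\{0\}$. The cone of sums of hermitian squares $x^*x$ is denoted by $\Sigma$ or $\Sigma(A)$. A product of sets such as $N\Sigma$ always means the set of finite sums of products.

\begin{defi}[{\cite[\S2]{SS}}]
A \emph{noncommutative preordering}, or \emph{nc-preordering}, is a cone $Q$ with $1\in Q$ such that $ab\in Q$ whenever $a,b\in Q$ commute. The smallest one is denoted by $\Snc$, and its elements are the \emph{noncommutative sums of squares}.
\end{defi}

If $Q$ is an nc-preordering and $q\in Q$ is invertible, then $q^{-1}=q^{-1}qq^{-1}\in Q$. If $Q$ is proper, then $Q\cap F$ is a preordering of $F$.

\begin{lemma}\label{lem:cone}
Let $M$ be a cone.
\begin{enumerate}[$(i)$]
\item If $M$ is not proper, then $M=\Sym(A)$.
\item If $M$ is proper, $u_1,\dots,u_r\in M$ are invertible and $\sum x_j^*u_jx_j=0$, then all $x_j$ are zero.
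\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ If $\pm s\in M$ and $s\neq0$, then $M$ contains
\[x^*sy+y^*sx=(x+y)^*s(x+y)-x^*sx-y^*sy\]
for all $x,y\in A$. As $AsA=A$, it contains $z+z^*$ for all $z\in A$.

$(ii)$ Each term lies in $M\cap-M$, so is zero. Suppose that $x^*ux=0$ with $u\in M$ invertible and $x\neq0$. Choose $z_j$ such that $\sum z_j^*uxA=A$. For all $w_j\in A$ we have
\[\sum(z_j+xw_j)^*u(z_j+xw_j)=\sum z_j^*uz_j+y+y^*,\qquad y=\sum z_j^*uxw_j.\]
Since $y$ is arbitrary, $M=\Sym(A)$, a contradiction.
\end{proof}

We call a ring with involution \emph{formally real} if $-1$ is not a sum of hermitian squares. For a field extension $E/F$ let $A_E=A\ox_FE$, with the involution $\s\ox\mathrm{id}$. If $A_E$ is not formally real, then $\Sigma(A_E)=\Sym(A_E)$, because $4u=(u+1)^2-(u-1)^2$. If it is formally real, then it is an $E$-algebra with involution: were $K\ox_FE$ not a field, it would contain an element $z$ with $z^*=-z$ and $z^2=1$.

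\begin{lemma}\label{lem:etale}
Assume that $A$ is formally real.
\begin{enumerate}[$(i)$]
\item The $F$-algebra generated by commuting symmetric elements is a finite product of fields, and is equal to $F[s]$ for some $s\in\Sym(A)$.
\item For $u\in\Sym(A)$ there is a symmetric idempotent $e$ such that $u=eue$ and $u+1-e$ is invertible.
\item If $A$ is not a division algebra, it contains a symmetric idempotent $e\neq0,1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The algebra in $(i)$ consists of symmetric elements, so it is reduced by Lemma~\ref{lem:cone}$(ii)$. It is therefore \'etale, and has a single generator since $F$ is infinite. For $(ii)$ take the idempotent of $F[u]$ that generates the ideal $uF[u]$. For $(iii)$ apply $(ii)$ to $x^*x$, where $x$ is nonzero and not invertible.
\end{proof}

\subsection{Semiorderings and Euclidean fields}

Let $T$ be a preordering of $F$. A \emph{$T$-module} is a nonempty set $N\subseteq F$ with $N+N\subseteq N$ and $TN\subseteq N$. It is a cone in $F$, so it is proper or equal to $F$. A \emph{semiordering} is a proper cone $S$ in $F$ with $1\in S$ and $S\cup-S=F$. We use the following results of Prestel \cite[\S\S1, 7, 9]{Pre}.
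\begin{enumerate}[(P1)]
\item A proper cone in $F$ containing $1$ is the intersection of the semiorderings that contain it.
\item For a semiordering $S$, the set of $a\in F$ such that $n\pm a\in S$ for some integer $n\geq1$ is a valuation ring. Its maximal ideal consists of the $a$ such that $\frac1n\pm a\in S$ for all $n\geq1$. If this ring is $F$, then $S$ is an archimedean ordering.
\item If all valuations of a field have $2$-divisible value groups, then all its semiorderings are orderings.
\end{enumerate}

An ordered field is \emph{Euclidean} if its positive elements are squares. For $P\in X_F$, the \emph{Euclidean closure} $E_P$ is the smallest Euclidean field between $F$ and a real closure of $(F,P)$. It is a directed union of finite towers of quadratic extensions of $F$, and it embeds over $F$ in every Euclidean field whose ordering extends $P$. We put
\[Y_\s=\{P\in X_F\mid A_{E_P}\text{ is formally real}\}.\]

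\begin{prop}\label{prop:eucl}
If $E$ is a Euclidean extension of $F$, then $\Sigma(A_E)$ is closed under products of commuting elements.
\end{prop}

\begin{proof}
We may assume that $A_E$ is formally real. Let $a,b\in\Sigma(A_E)$ commute, and write $E[a,b]=\prod L_j$, where $L_j$ is a field with identity $e_j$. Then $M_j=\Sigma(A_E)\cap L_j$ is a proper cone in $L_j$ that contains $e_j$, $ae_j=e_jae_j$ and $be_j$.

The value group of any valuation of $L_j$ contains that of $E$ with finite index. The latter is $2$-divisible, so the index is odd and the former is $2$-divisible as well. By (P1) and (P3), $M_j$ is an intersection of orderings. Hence $abe_j\in M_j$ for all $j$, and $ab\in\Sigma(A_E)$.
\end{proof}

\subsection{Signatures and central weights}

The following notion is the one that goes through the induction in Section~\ref{sec:main}.

\begin{defi}
A preordering $T$ of $F$ is \emph{admissible} for $A$ if
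\begin{enumerate}[(a)]
\item the cone $N\Sigma$ is proper for every proper $T$-module $N$, and
\item $X_T\subseteq Y_\s$.
\end{enumerate}
\end{defi}

For invertible $u\in\Sym(A)$ let $\qf{u}_\s$ be the hermitian form $(x,y)\mapsto x^*uy$ on $A$. After a choice of reference forms, there are signatures $\sign_P\colon W(A,\s)\to\Z$ for $P\in X_F$. They are additive, continuous in $P$, and satisfy $\sign_P(\psi\ox h)=\sign_P\psi\cdot\sign_Ph$ for quadratic forms $\psi$ over $F$ \cite{AU14}. By Pfister's local-global principle for hermitian forms \cite[Theorem~4.1]{LU}, a form all of whose signatures vanish is torsion in $W(A,\s)$. For a preordering $T$ it follows that
\begin{equation}\label{eq:pfister}
\sign h=0\text{ on }X_T\ \Longrightarrow\ \pi\ox h\text{ is hyperbolic for some }\pi=\qf{1,t_1,\dots,t_s},
\end{equation}
where $t_i\in T\setminus\{0\}$. Indeed, by compactness $\sign h$ vanishes on $X_{\{b_1,\dots,b_l\}}$ for some nonzero $b_i\in T$, and we take for $\pi$ a multiple of $\qf{1,b_1}\ox\dots\ox\qf{1,b_l}$. This way of applying the principle is that of \cite[\S3]{AU18}.

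\begin{prop}\label{prop:weights}
Let $Q$ be a proper nc-preordering. If $T=Q\cap F$ satisfies condition \textup{(a)}, then $Q=T\Sigma$.
\end{prop}

\begin{proof}
Clearly $T\Sigma\subseteq Q$. Let $u\in Q$. With $e$ as in Lemma~\ref{lem:etale}$(ii)$ we have $u+1-e\in Q$ and $u=e(u+1-e)e$, so we may assume that $u$ is invertible.

For $P\in X_T$ the cone $P\Sigma$ is proper, so $\sign_P\qf{1}_\s\neq0$ by \eqref{eq:pfister} and Lemma~\ref{lem:cone}$(ii)$. Every continuous map $X_F\to\Z$ has a positive multiple that is the signature of a quadratic form \cite[VIII, \S6]{Lam05}. Hence there are $k\geq1$ and a nonsingular form $\psi=\qf{c_1,\dots,c_r}$ over $F$ such that
\[k\,\sign_P\qf{u}_\s=\sign_P\psi\cdot\sign_P\qf{1}_\s\qquad\text{for all }P\in X_T.\]
Take $r$ minimal. Then the $T$-module $N=c_1T+\dots+c_rT$ is proper, since a $T$-isotropic form has the same signatures on $X_T$ as a form of smaller dimension \cite[\S1]{Lam83}.

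By \eqref{eq:pfister}, there is $\pi$ such that $\pi\ox(k\x\qf{u}_\s)$ and $\pi\ox\psi\ox\qf{1}_\s$ are Witt equivalent. Both forms are anisotropic by Lemma~\ref{lem:cone}$(ii)$, because $Q$ and $N\Sigma$ are proper. They are therefore isometric. So the first represents each $c_j$, which gives $c_j\in Q\cap F=T$. The second represents $u$, which gives $u\in T\Sigma$.
\end{proof}

\section{Noncommutative preorderings and their centres}\label{sec:main}

Until Section~\ref{sec:general}, $Q$ is a proper nc-preordering of $A$ and $T=Q\cap F$. In particular, $A$ is formally real. Our aim is to show that $T$ is admissible. We prepare three reductions: enlarging the base field, lowering the degree, and passing to a residue algebra.

\subsection{Dense extensions of the base field}

\begin{prop}\label{prop:dense}
Let $\hat F$ be a field with a nontrivial absolute value, containing $F$ as a dense subfield. Let $\ovl T$ and $\ovl Q$ be the closures of $T$ and $Q$ in $\hat F$ and $A_{\hat F}$. If $-1\notin\ovl T$, then $A_{\hat F}$ is an $\hat F$-algebra with involution and $\ovl Q$ is a proper nc-preordering with $\ovl Q\cap\hat F=\ovl T$.
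\end{prop}

\begin{proof}
Let $w\in\Sym(A)$, let $X^r+\alpha_1X^{r-1}+\dots+\alpha_r$ be the characteristic polynomial of left multiplication by $w$ on the $F$-space $A$, and let $\delta\in F^\x$. Put
\[c=\delta^2\Bigl(r+1+\sum_{k=1}^r\alpha_k^2\,\delta^{-4k}\Bigr)\in F.\]
By the usual bound for the roots of a monic polynomial, applied to $w/\delta^2$, the element $c-w$ is nonnegative at every ordering of every field factor of $F[w]$. It is thus a sum of squares in $F[w]$, and $c-w\in\Sigma$. For fixed $\delta$, $c$ tends to $(r+1)\delta^2$ as $w$ tends to $0$, and $\delta$ may be arbitrarily small. So for every sequence $w_\nu\to0$ in $\Sym(A)$ there is a sequence $c_\nu\to0$ in $F$ with $c_\nu-w_\nu\in\Sigma$.

We deduce the following:
\begin{itemize}
\item[$(*)$] If $a_\nu\in\Sym(A)$ and $a_\nu\to a\in\ovl Q$, then $a_\nu+c_\nu\in Q$ for some sequence $c_\nu\to0$ in $F$.
\end{itemize}
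Indeed, take $q_\nu\in Q$ tending to $a$ and $w_\nu=q_\nu-a_\nu$. Then $a_\nu+c_\nu=q_\nu+(c_\nu-w_\nu)$.

Applying $(*)$ with $a_\nu\in F$ gives $\ovl Q\cap\hat F=\ovl T$. By continuity $\ovl Q$ is closed under sums and under $a\mapsto x^*ax$ for $x\in A_{\hat F}$. It contains $1$ but not $-1$. Hence $A_{\hat F}$ is a formally real $\hat F$-algebra with involution, and $\ovl Q$ is a proper cone.

Finally let $a,b\in\ovl Q$ commute. By Lemma~\ref{lem:etale}$(i)$, $a=f(s)$ and $b=g(s)$ with $s\in\Sym(A_{\hat F})$ and $f,g\in\hat F[X]$. Approximating $s$ in $\Sym(A)$ and the coefficients of $f$ and $g$ in $F$, we find \emph{commuting} elements $a_\nu,b_\nu\in\Sym(A)$ that tend to $a$ and $b$. By $(*)$ there are $c_\nu,c'_\nu\to0$ in $F$ with $a_\nu+c_\nu\in Q$ and $b_\nu+c'_\nu\in Q$. These elements still commute. Their product lies in $Q$ and tends to $ab$.
\end{proof}

\subsection{Lowering the degree}

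\begin{prop}\label{prop:lower}
Assume that $A$ is not a division algebra, or that $A$ contains a $\s$-stable quadratic field extension of $K$. Then there are a finite extension $F'/F$, an $F'$-algebra with involution $C$ with $\deg C<\deg A$, and a proper nc-preordering $Q'$ of $C$, with the following property: if $T'=Q'\cap F'$ is admissible for $C$, then $T$ is admissible for $A$.
\end{prop}

\begin{proof}
We construct $C$ as a $\s$-stable subring of $A$ with its own identity $e$, identify $F$ with $Fe$, and take $Q'=Q\cap C$. We also construct a $C$-bimodule projection $p\colon A\to C$ that commutes with $\s$, such that
\begin{equation}\label{eq:cond}
p(Q)\subseteq Q',\qquad p(x^*x)\neq0\ \text{ for }0\neq x\in Ae,\qquad \Tr_{F'/F}(T')\subseteq T.
\end{equation}

Case 1: $A$ is not a division algebra. Take $e$ as in Lemma~\ref{lem:etale}$(iii)$, $C=eAe$ and $p(x)=exe$. Here $F'=F$, and only the last part of \eqref{eq:cond} needs a proof. Choose $x_j$ with $\sum Aex_j=A$ and put $s=\sum x_j^*ex_j\in Q$. If $sy=0$, then all $ex_jy$ vanish by Lemma~\ref{lem:cone}$(ii)$, so $y=0$. Thus $s$ is invertible. If $\lambda\in F$ and $\lambda e\in Q$, then $\lambda s\in Q$, and so $\lambda=(\lambda s)s^{-1}\in Q$.

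Case 2: $L=K(z)\subseteq A$ is a $\s$-stable quadratic field extension, with $z^2\in K$. Then $z^*\in Kz$, so $z^*z\in T\setminus\{0\}$. Let $C$ be the centralizer of $L$, so that $e=1$ and $F'=L\cap\Sym(A)$, and let
\[p(x)=\tfrac12(x+z^{-1}xz)=\tfrac12\bigl(x+(z^*z)^{-1}z^*xz\bigr).\]
The first two parts of \eqref{eq:cond} are clear, as is the third if $F'=F$. Otherwise $F'/F$ is quadratic. The nontrivial $K$-automorphism $\tau$ of $L$ commutes with $\s$ and induces the nontrivial automorphism of $F'/F$. By the Skolem--Noether theorem there is $y\in A^\x$ with $ly=y\tau(l)$ for all $l\in L$. Then $y^*l=\tau(l)y^*$, so $y^*y$ centralizes $L$. For $t\in T'$ we obtain
\[\tau(t)=(y^*ty)(y^*y)^{-1}\in Q,\]
since the two factors commute. Hence $t+\tau(t)\in T$.

Now assume, in either case, that $T'$ is admissible. Then $Q'=T'\Sigma(C)$ by Proposition~\ref{prop:weights}.

(a) Let $N$ be a proper $T$-module. The $T'$-module $N'=NT'$ is proper, as $\Tr_{F'/F}(N')\subseteq N$. So $p(N\Sigma)\subseteq NQ'=N'\Sigma(C)\neq\Sym(C)$, and $N\Sigma\neq\Sym(A)$.

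(b) Let $P\in X_T$. As in (a), $PT'$ is proper, so it is contained in an ordering $P'$ of $F'$. An $F$-embedding $E_P\to E_{P'}$ gives a homomorphism of rings with involution
\[\varphi\colon C\ox_FE_P\to C\ox_{F'}E_{P'}\]
whose target is formally real, and $\varphi$ maps $Q'=T'\Sigma(C)$ to sums of hermitian squares. The hermitian form $(x,y)\mapsto p(x^*y)$ on the right $C$-module $Ae$ is anisotropic, so $Ae$ is an orthogonal sum of cyclic submodules $y_kC$. For $x\in A_{E_P}$ write $xe=\sum y_kc_k$ with $c_k\in C\ox_FE_P$. Then
\[(p\ox\mathrm{id})(x^*x)=\sum c_k^*\,p(y_k^*y_k)\,c_k,\qquad p(y_k^*y_k)\in Q'.\]
Thus $\varphi\circ(p\ox\mathrm{id})$ preserves sums of hermitian squares and sends $-1$ to $-1$. Hence $A_{E_P}$ is formally real.
\end{proof}

\subsection{The case of a henselian base field}\label{sec:hens}

In this subsection we assume that $F$ is henselian for a valuation $v$ whose residue field $\kappa$ has characteristic $0$, that $A=D$ is a division algebra, and that $D$ contains no $\s$-stable quadratic field extension of $K$.

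The valuation extends uniquely to $D$, and $v(x^*)=v(x)$. We write $\Gamma_F\subseteq\Gamma_K\subseteq\Gamma_D$ for the value groups, $\kappa\subseteq K_0\subseteq D_0$ for the residue division rings, $\bar x$ for the residue of $x$, and $x\approx y$ for $v(x-y)>v(x)$. Let $Z$ be the centre of $D_0$. With the induced involution, $D_0$ is an $F_0$-algebra with involution, where $F_0=Z\cap\Sym(D_0)$ is a finite extension of $\kappa$.

By \cite[Proposition~1.7]{JW}, the extension $Z/K_0$ is abelian, and conjugation induces a surjective homomorphism
\[\theta\colon\Gamma_D/\Gamma_K\to G=\Gal(Z/K_0).\]
From $(yxy^{-1})^*=(y^*)^{-1}x^*y^*$ we obtain
\begin{equation}\label{eq:dihedral}
g(l)^*=g^{-1}(l^*)\qquad\text{for }g\in G,\ l\in Z.
\end{equation}

\begin{lemma}\label{lem:odd}
The finite groups $G$ and $\Gamma_D/\Gamma_K$ have odd order.
\end{lemma}

\begin{proof}
Suppose that $|G|$ is even. Then $Z$ contains a quadratic extension $L_0$ of $K_0$, which is stable under the involution by \eqref{eq:dihedral}. It is generated by a symmetric or skew-symmetric element, and we lift this element to $y\in D$ with $y^*=\pm y$. The field $K(y)$ is $\s$-stable and contains a unique unramified extension of $K$ with residue field $L_0$. This extension is quadratic and $\s$-stable, contrary to our assumption. So $|G|$ is odd.

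Suppose that $\gamma\in\Gamma_D\setminus\Gamma_K$ and $2\gamma\in\Gamma_K$. Then $\theta(\gamma)=1$. By the Skolem--Noether theorem in $D_0$, we can choose $y$ of value $\gamma$ such that conjugation by $y$ is trivial on $D_0$. Write $y^2=ku$ with $k\in K$ and $v(u)=0$. Then $\bar u\in Z$. For $x\in D^\x$ we likewise have $xyx^{-1}=c_xy$ with $\bar c_x\in Z^\x$, and squaring gives $\theta(v(x))(\bar u)=\bar c_x^{\,2}\bar u$. As $|G|$ is odd, it follows that $N_{Z/K_0}(\bar u)\in\bar uZ^{\x2}$. After multiplying $y$ by a lift of an element of $Z^\x$, we may therefore assume that $y^2\approx k$ for some $k\in K$.

Conjugation by $y^*$ is also trivial on $D_0$, so $y^*=cy$ with $\bar c\in Z^\x$. Squaring shows that $\bar c^{\,2}\in K_0$, whence $\bar c\in K_0$ because $[Z:K_0]$ is odd. One of $1\pm\bar c$ is nonzero. Replacing $y$ by $y\pm y^*$ and changing $k$, we obtain $v(y)=\gamma$, $y^*=\pm y$ and $y^2\approx k$.

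By Hensel's lemma, $k=z^2$ for some $z$ in the $\s$-stable field $K(y)$. We have $z\notin K$ since $v(z)=\gamma$. Moreover $k^*\approx k$, so $k^*/k$ is a square in $K$, and $z^*\in Kz$. Thus $K(z)$ is a $\s$-stable quadratic extension of $K$, again a contradiction.
\end{proof}

Let $Q_0=\{\bar q\mid q\in Q,\ v(q)\geq0\}$ and $T_0=Q_0\cap F_0$.

\begin{lemma}\label{lem:residue}
\begin{enumerate}[$(i)$]
\item A symmetric element $u$ of value $0$ lies in $Q$ if and only if $\bar u\in Q_0$.
\item $Q_0$ is a proper nc-preordering of $D_0$.
\item The degree $[F_0:\kappa]$ is odd, and there is a nonzero $d\in T_0\cap\kappa$ such that every element of $T_0$ has the form $b(\alpha^2+d\beta^2)$ with $b\in T_0\cap\kappa$ and $\alpha,\beta\in F_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ Let $\bar u=\bar q$ with $q\in Q$. The involution $x\mapsto q^{-1}x^*q$ is the identity on the henselian field $F(q^{-1}u)$. In that field $q^{-1}u=w^2$ for some $w$. So $u=qw^2=w^*qw\in Q$.

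$(ii)$ Clearly $Q_0$ is a cone containing $1$, and $-1\notin Q_0$ by $(i)$. Two commuting nonzero elements of $Q_0$ are polynomials over $\kappa$ in a single symmetric element. Lifting this element and the polynomials gives commuting symmetric lifts. They lie in $Q$ by $(i)$, and so does their product.

$(iii)$ If $K_0=\kappa$, the involution of $Z$ belongs to the abelian group $G$. Then $g=g^{-1}$ for all $g\in G$ by \eqref{eq:dihedral}, so $G$ is trivial, $F_0=\kappa$, and we take $d=1$.

Otherwise $K_0=\kappa(\omega)$ with $\omega^*=-\omega$. Then $Z=F_0(\omega)$ and $[F_0:\kappa]=|G|$. Put $d=\omega^*\omega$. For nonzero $t\in T_0$ let $w$ be the product of the $g(t)$, where $g$ runs through one member of each pair $\{g,g^{-1}\}$ in $G\setminus\{1\}$. By \eqref{eq:dihedral}, $b=N_{Z/K_0}(t)=w^*tw$ lies in $T_0\cap\kappa$. Writing $w^{-1}=\alpha+\beta\omega$ gives $t=b(\alpha^2+d\beta^2)$.
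\end{proof}

\begin{prop}\label{prop:hens}
If $T_0$ is admissible for $D_0$, then $T$ is admissible for $D$.
\end{prop}

\begin{proof}
(a) Let $N$ be a proper $T$-module and suppose that $N\Sigma$ is not proper. Then there is a relation $\sum_{j=1}^rc_jx_j^*x_j=0$ with $r\geq1$, $c_j\in N\setminus\{0\}$ and $x_j\in D^\x$. Let $J$ be the set of indices of the terms of least value, say with $1\in J$. Replacing $x_j$ by $x_jx_1^{-1}$ and $N$ by $c_1^{-1}N$, we may assume that $x_1=c_1=1$.

For $j\in J$ we then have $2v(x_j)\in\Gamma_F$, so $v(x_j)\in\Gamma_K$ by Lemma~\ref{lem:odd}. As $k^*k\in T$ for $k\in K$, we may assume that $v(x_j)=v(c_j)=0$ for $j\in J$. Hence $\sum_{j\in J}\bar c_j\bar x_j^*\bar x_j=0$ in $D_0$. By condition (a) for $T_0$ and Lemma~\ref{lem:cone}$(ii)$, the module $\sum_{j\in J}\bar c_jT_0$ is not proper.

By Lemma~\ref{lem:residue}$(iii)$ there are nonzero $b_j\in T_0\cap\kappa$ such that the orthogonal sum of the forms $\bar c_jb_j\qf{1,d}$, $j\in J$, is isotropic over $F_0$. By Springer's theorem on extensions of odd degree, it is isotropic over $\kappa$. By Lemma~\ref{lem:residue}$(i)$, the $b_j$ and $d$ lift to elements of $T$, and by Hensel's lemma the lifted form is isotropic over $F$. Its entries lie in $N\setminus\{0\}$, which is impossible since $N$ is proper.

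(b) Let $P\in X_T$, and let $E\subseteq E_P$ be a finite tower of quadratic extensions of $F$, with residue field $\kappa_E$ and value group $\Gamma_E$. It suffices to show that $D_E$ is formally real. If $K/F$ is ramified, write $K=F(\rho)$ with $\rho^*=-\rho$. Then $\rho^*\rho\in P$, and we enlarge $E$ so that it contains a square root $\varrho$ of $\rho^*\rho$. In all cases $\Gamma_K\subseteq\Gamma_E$, and $\Gamma_E/\Gamma_F$ is a $2$-group. So Lemma~\ref{lem:odd} gives
\begin{equation}\label{eq:groups}
\Gamma_D\cap\Gamma_E=\Gamma_K.
\end{equation}

Since $v$ is henselian, $P$ induces an ordering of $\kappa$, which contains $T_0\cap\kappa$ by Lemma~\ref{lem:residue}$(i)$. By Lemma~\ref{lem:residue}$(iii)$ it extends to an ordering $P_0$ of $F_0$, and $T_0\subseteq P_0$. The ordering of $E$ induces one on $\kappa_E$, which is a tower of quadratic extensions of $\kappa$. So $\kappa_E$ embeds over $\kappa$ in $E_{P_0}$. As $[F_0:\kappa]$ is odd, $F_0\ox_\kappa\kappa_E$ is a field, and
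\[B=D_0\ox_\kappa\kappa_E\ \subseteq\ D_0\ox_{F_0}E_{P_0}.\]
By condition (b) for $T_0$ and Lemma~\ref{lem:cone}$(ii)$, a relation $\sum x_j^*x_j=0$ in $B$ forces all $x_j$ to vanish.

We lift this property to $D_E$. Let $\beta_i\in E$ lift a basis of $\kappa_E/\kappa$, and let $\lambda_l\in E$ have values representing $\Gamma_E/\Gamma_F$. The products $\beta_i\lambda_l$ form a basis of $E/F$, and we define
\[w\Bigl(\sum a_{il}\ox\beta_i\lambda_l\Bigr)=\min_{i,l}\bigl(v(a_{il})+v(\lambda_l)\bigr).\]
Then $w(a\ox c)=v(a)+v(c)$ for all $a\in D$ and $c\in E$. It follows that $w(xy)\geq w(x)+w(y)$, with equality if $y=a\ox c$. Also $w(x^*)=w(x)$.

Consider the ring with involution $R=\{w\geq0\}/\{w>0\}$. Only the $\lambda_l$ with $v(\lambda_l)\in\Gamma_D$ contribute to it. So \eqref{eq:groups} shows that $R=B$ if $\Gamma_K=\Gamma_F$, and that $R=B\oplus B\iota$ otherwise, where $\iota$ is the class of $\rho\ox\varrho^{-1}$. Here $\iota$ is central, $\iota^2=-1$ and $\iota^*=-\iota$, so the first component of $(x+y\iota)^*(x+y\iota)$ is $x^*x+y^*y$. In both cases there is no nontrivial relation $\sum x_j^*x_j=0$ in $R$.

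Given a nontrivial relation of this kind in $D_E$, we could multiply all $x_j$ on the right by one element $a\ox c$ so that $\min_jw(x_j)=0$, and we would obtain one in $R$. Hence $D_E$ is formally real.
\end{proof}

\subsection{The general case}\label{sec:general}

\begin{prop}\label{prop:main}
For every proper nc-preordering $Q$ of an $F$-algebra with involution $A$, the preordering $T=Q\cap F$ is admissible.
\end{prop}

\begin{proof}
A failure of (a) or (b) is witnessed by one identity involving finitely many elements. This identity descends to an $F_1$-algebra with involution $A_1$, where $F_1\subseteq F$ is finitely generated and $A=A_1\ox_{F_1}F$. It then witnesses the same failure for $Q\cap A_1$. So we may assume that $F$ has finite transcendence degree over $\Q$. We argue by lexicographic induction on $(\trdeg F,\deg A)$.

If $F$ is real closed, the proper $T$-modules are $\{0\}$ and $\pm T$, and $E_P=F$ for the unique ordering $P$. Both conditions hold since $\Sigma\subseteq Q$.

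Next let $F$ be henselian for a nontrivial valuation that is trivial on $\Q$. If Proposition~\ref{prop:lower} applies, we conclude by induction on the degree. Otherwise we are in the situation of Section~\ref{sec:hens}, and $\trdeg F_0<\trdeg F$. Then $T_0$ is admissible by Lemma~\ref{lem:residue}$(ii)$ and induction, and we conclude by Proposition~\ref{prop:hens}.

For general $F$, let $N$ be a nonzero proper $T$-module. After scaling we may assume that $1\in N$, so that $T\subseteq N$. Let $S\supseteq N$ be a semiordering and $\mathcal O$ its valuation ring, as in (P2).
\begin{itemize}
\item If $\mathcal O=F$, embed $(F,S)$ in $\R$ and let $\hat F$ be the relative algebraic closure of $F$ in $\R$.
\item Otherwise $\mathcal O\supseteq\Q$ has finite positive rank. Let $v$ be its coarsening of rank one and let $\hat F$ be the henselization of $(F,v)$.
\end{itemize}
In both cases $\hat F$ is algebraic over $F$ and carries a nontrivial absolute value for which $F$ is dense. Moreover $-1\notin\ovl S$. This is clear in the first case. In the second, $v(a)>0$ implies $\frac12-a\in S$, and hence $-1+a\notin S$.

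By Proposition~\ref{prop:dense} and the two cases already treated, $\ovl T$ is admissible for $A_{\hat F}$. As $\ovl N$ is a proper $\ovl T$-module, the cone $\ovl N\,\Sigma(A_{\hat F})$ is proper, and so is $N\Sigma$. This proves (a). If $N=P\in X_T$, then $\ovl P$ is an ordering of $\hat F$ that extends $P$ and contains $\ovl T$. So $A\ox_FE_{\ovl P}$ is formally real, and therefore $A_{E_P}$ is too. This proves (b).
\end{proof}

\begin{thm}\label{thm:class}
Let $A$ be an $F$-algebra with involution. The map $Q\mapsto Q\cap F$ is a bijection from the set of proper nc-preorderings of $A$ to the set of preorderings $T$ of $F$ with $X_T\subseteq Y_\s$. Its inverse sends $T$ to
\[T\Sigma=\{u\in\Sym(A)\mid u\in\Sigma(A_{E_P})\text{ for all }P\in X_T\}.\]
\end{thm}

\begin{proof}
By Propositions~\ref{prop:main} and \ref{prop:weights}, the map is well defined and $Q=(Q\cap F)\Sigma$ for every proper nc-preordering $Q$. Let $T$ be a preordering with $X_T\subseteq Y_\s$, and let $Q$ be the set on the right-hand side. It is an nc-preordering by Proposition~\ref{prop:eucl}. For $P\in Y_\s$ we have $\Sigma(A_{E_P})\cap F=P$. Hence $Q\cap F=\bigcap_{P\in X_T}P=T$. So $Q$ is proper and equal to $T\Sigma$.
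\end{proof}

Let $\Tnc$ be the intersection of the orderings in $Y_\s$, with $\Tnc=F$ if $Y_\s$ is empty.

\begin{thm}\label{thm:artin}
Let $A$ be an $F$-algebra with involution and let $u\in\Sym(A)$. The following are equivalent:
\begin{enumerate}[$(i)$]
\item $u$ is a noncommutative sum of squares.
\item $u$ is a sum of hermitian squares in $A\ox_FE_P$ for every $P\in X_F$.
\item $u=\sum t_jx_j^*x_j$ for some $t_j\in\Tnc$ and $x_j\in A$.
\end{enumerate}
Moreover, $\Snc\cap F=\Tnc$ and $X_{\Tnc}=Y_\s$.
\end{thm}

\begin{proof}
Proposition~\ref{prop:eucl} gives $(i)\Rightarrow(ii)$. In particular every $P\in Y_\s$ contains $T=\Snc\cap F$. If $\Snc$ is not proper, it follows that $Y_\s$ is empty, and all three statements hold for every $u$. If $\Snc$ is proper, Theorem~\ref{thm:class} gives $X_T\subseteq Y_\s$. So $X_T=Y_\s$ and $T=\Tnc$. The equivalences now follow from Theorem~\ref{thm:class}, because the condition in $(ii)$ is automatic for $P\notin Y_\s$.
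\end{proof}

\section{The question of Procesi and Schacher for noncommutative sums of squares}\label{sec:question}

Let $X_\s$ be the set of $P\in X_F$ such that $\Trd(x^*x)\in P$ for all $x\in A$. Following \cite{PS}, an element $u\in\Sym(A)$ is \emph{totally positive} if $\Trd(x^*ux)\in P$ for all $x\in A$ and all $P\in X_\s$.

Let $T_\s$ be the intersection of the orderings in $X_\s$, with $T_\s=F$ if there are none. Then $X_{T_\s}=X_\s$, and $T_\s$ is the set of totally positive elements that lie in $F$. By \cite[Theorem~5.4]{PS}, in the version for hermitian squares given in \cite[\S4.1]{AU18}, the set of all totally positive elements is $T_\s\Sigma$. If $P\in X_\s$, taking reduced traces shows that $A_{E_P}$ is formally real. Thus $X_\s\subseteq Y_\s$, and noncommutative sums of squares are totally positive by Theorem~\ref{thm:artin}. The converse is the following property of $A$:

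\begin{description}
\item[(NC)] every totally positive element of $A$ is a noncommutative sum of squares.
\end{description}

\subsection{Algebras whose index is a power of two}

\begin{thm}\label{thm:two}
Property \textup{(NC)} holds if and only if $Y_\s=X_\s$. This is the case whenever the index of $A$ is a power of $2$, and in particular whenever $\s$ is of the first kind.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:artin}, (NC) says that $T_\s\Sigma=\Tnc\Sigma$. Intersecting with $F$, we see that this is equivalent to $T_\s=\Tnc$, and hence to $X_\s=Y_\s$.

Assume that the index is a power of $2$. Let $P\in Y_\s$ and $E=E_P$. The field $E(\sqrt{-1})$ is the only quadratic extension of $E$, and it is quadratically closed \cite[VIII, \S1]{Lam05}. By Merkurjev's theorem \cite{Mer}, the $2$-torsion of its Brauer group is generated by quaternion algebras, so it is trivial. The algebra $A_E$, whose centre is $E$ or $E(\sqrt{-1})$, is therefore split by $E(\sqrt{-1})$. Thus it is a matrix algebra over $E$, over $E(\sqrt{-1})$, or over a quaternion division algebra with centre $E$.

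By repeated use of Lemma~\ref{lem:etale}$(iii)$, write $1$ as a sum of orthogonal symmetric idempotents $e_j$ such that each $e_jA_Ee_j$ is a division algebra. A symmetric element of $e_jA_Ee_j$ generates a formally real extension of $Ee_j$ of degree at most $2$, so it lies in $Ee_j$. For $x\in A$ we thus have $e_jx^*xe_j=\lambda_je_j$ with $\lambda_j\in E$, and $\lambda_j\geq0$ because $\Sigma(A_E)$ is proper. Hence
\[\Trd(x^*x)=\sum_j\lambda_j\Trd(e_j)\geq0,\]
and $P\in X_\s$. Finally, an algebra with an involution of the first kind has exponent at most $2$, so its index is a power of $2$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:two} applies to the central quotient algebra of the ring of generic $n\x n$ matrices with transposition, for every $n$. In particular, the totally positive element found in \cite{KSV} for $n=3$, which is not a sum of hermitian squares, is a noncommutative sum of squares.
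\end{remark}

\subsection{Generic hermitian matrices}

Fix $g\geq2$. Let $X_1,\dots,X_g$ be generic hermitian $n\x n$ matrices, so that their $gn^2$ real coordinates are independent variables over $\R$. Their entries are algebraically independent over $\C$. By Amitsur's theorem \cite[Chapter~3]{Row}, the $\C$-algebra they generate has a division ring of central quotients $U_n$, of degree $n$. Conjugate transposition is an involution of the second kind on $U_n$, and the reduced trace is the matrix trace $\tr$. The set $X_\s$ is not empty, since every ordering of the real field generated by the coordinates restricts to an element of it.

\begin{thm}\label{thm:generic}
The following are equivalent:
\begin{enumerate}[$(i)$]
\item $n$ is a power of $2$.
\item $U_n$ has property \textup{(NC)}.
\item $\tr(X_1^2)$ is a noncommutative sum of squares in $U_n$.
\end{enumerate}
Consequently, \textup{(NC)} holds for all algebras with involution of index $n$ if and only if $n$ is a power of $2$.
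\end{thm}

The proof uses symbol algebras with symmetric generators. Cimpri\v{c} \cite{Cim} used such an algebra to obtain a formally real involution whose trace form is not positive semidefinite. The additional point here is that, for roots of unity of odd order, the cone defined by leading terms is closed under commuting products.

\begin{proof}
Theorem~\ref{thm:two} gives $(i)\Rightarrow(ii)$, and $(ii)\Rightarrow(iii)$ holds because $\tr(X_1^2)\in T_\s$. It remains to refute $(iii)$ when $n=2^am$ with $m\geq3$ odd.

Let $R$ be a real closure of the rational function field $\R(t_{jl})$, where $1\leq j\leq g$ and $1\leq l\leq n^2$. Let $S$ be the twisted Laurent polynomial ring over $R(\sqrt{-1})$ in variables $\tau,x_0,y_0,\dots,x_a,y_a$, with the relations
\[x_0y_0=\zeta y_0x_0,\qquad x_ky_k=-y_kx_k\quad(1\leq k\leq a),\]
where $\zeta\in\C$ is a primitive $m$th root of unity and all other pairs of variables commute. As $\bar\zeta=\zeta^{-1}$, there is an involution of $S$ that fixes $R$ and the variables and sends $\sqrt{-1}$ to $-\sqrt{-1}$. The central quotient ring $B$ of the domain $S$ is a division algebra with involution. It is the tensor product of a symbol algebra of degree $m$ and of $a$ quaternion algebras, so it has degree $n$.

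By a \emph{term} we mean a nonzero scalar multiple of a monomial. Order the exponents lexicographically, beginning with the exponent of $\tau$, and let $\lt(s)$ be the term of least exponent in a nonzero $s\in S$. The map $\lt$ is multiplicative, commutes with the involution, and extends to $B^\x$. Put
\[Q=\{0\}\cup\{u\in\Sym(B)\setminus\{0\}\mid\lt(u)=\mu^*\mu\text{ for some term }\mu\}.\]
If $\mu^*\mu$ and $\nu^*\nu$ have the same exponent, then one is a positive multiple of the other. So $Q$ is closed under sums. It contains $1$ and is closed under $u\mapsto b^*ub$.

Let $u,u'\in Q$ be nonzero and commute, with $\lt(u)=\mu^*\mu$ and $\lt(u')=\nu^*\nu$. All exponents in $\nu^*\nu$ are even, so $\mu(\nu^*\nu)=\chi(\nu^*\nu)\mu$ for some $\chi\in\C$ with $\chi^m=1$. Hence
\[\lt(uu')=\chi\,(\nu\mu)^*(\nu\mu).\]
Since $uu'$ is symmetric, $\chi$ is real, and since $m$ is odd, $\chi=1$. Thus $Q$ is an nc-preordering of $B$.

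Every monomial has a symmetric multiple by an element of $\C^\x$. So $B$ has a basis $b_1,\dots,b_{n^2}$ over its centre consisting of symmetric terms in the $x_k$ and $y_k$, with coefficients in $\C$. Consider the symmetric elements
\[Z_j=x_0-x_0^{-1}+\tau\sum_{l=1}^{n^2}t_{jl}b_l\qquad(1\leq j\leq g).\]
The algebra $B$ and its basis are defined over the central subfield
\[K_1=\C(\tau,x_0^m,y_0^m,x_1^2,y_1^2,\dots,x_a^2,y_a^2),\]
over which the $t_{jl}$ are algebraically independent. After splitting over an algebraic closure of $K_1$, the $Z_j$ become $n\x n$ matrices whose entries are obtained from the $t_{jl}$ by an invertible affine substitution. These entries are thus algebraically independent. Hence $X_j\mapsto Z_j$ extends to an embedding of $\C$-algebras $\varphi\colon U_n\to B$ that preserves reduced traces. It also preserves the involutions, since both fix the generators and conjugate $\C$. So $\varphi^{-1}(Q)$ is an nc-preordering of $U_n$.

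Conjugation by $y_0$ multiplies $x_0^{\pm2}$ by a scalar different from $1$, so $\Trd(x_0^{\pm2})=0$. Therefore $\Trd\bigl((x_0-x_0^{-1})^2\bigr)=-2n$, and
\[\lt\bigl(\varphi(\tr(X_1^2))\bigr)=\lt\bigl(\Trd(Z_1^2)\bigr)=-2n.\]
Thus $\tr(X_1^2)\notin\varphi^{-1}(Q)$, and $(iii)$ fails. The last assertion follows from this and Theorem~\ref{thm:two}, since $U_n$ has index $n$.
\end{proof}

\end{document}
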